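\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}

\begin{document}

\title{Unbiasedness of the Two-Sided Wilcoxon Test for Equal Sample Sizes: Beyond the Smallest Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-sided Wilcoxon rank sum test with $n$ observations in each sample is known to be unbiased at its smallest attainable level, and known not to be unbiased in general. We find, for every $n\geq 3$, the exact level at which unbiasedness is first lost and the exact level at which it returns. Among levels $\alpha\leq 8/\binom{2n}{n}$, the test is biased if and only if
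\[
\frac{4(n+1)}{n+2}<\alpha\binom{2n}{n}<\frac{4(n^2+5)}{n^2-n+4}.
\]
Inside this window, the power against shifts of a mixture of two centered normal distributions has a strict local maximum at the null hypothesis. At the remaining levels in the range, the test is unbiased against all stochastically ordered alternatives. We also show that the power always exceeds or equals the level after summing over critical values. Individual levels above $8/\binom{2n}{n}$ are not classified.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec.intro}

Rank tests are used because they keep their level under every continuous distribution, and the Wilcoxon--Mann--Whitney test~\cite{Wil45,MW47} is the most common of them. A basic requirement on the power of a test is unbiasedness: a false hypothesis should be rejected at least as often as a true one. The one-sided Wilcoxon test has this property against all stochastically ordered alternatives~\cite{Leh51}, and Lehmann~\cite{Leh59} asked about the two-sided test. Sugiura~\cite{Sug65} gave a counterexample with unequal sample sizes, and Amrhein~\cite{Amr95} gave one for the signed rank test. See~\cite{JK12} for further discussion.

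Equal sample sizes are more delicate, because the power is then an even function of the shift and any bias is an effect of higher order. Sugiura, Murakami, Lee and Maeda~\cite{SMLM06} showed by an example that bias can still occur, and proved that it does not occur at the smallest attainable level. This leaves the question of which levels are safe for a given sample size, and in particular of where unbiasedness first fails. We answer the second question for every $n\geq3$, and the first up to and including the third attainable level.

To fix the setting, let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$ be independent samples from continuous distribution functions $F$ and $G$, and put
\[
U\triangleq\#\{(i,j):Y_j<X_i\},\qquad N\triangleq\binom{2n}{n}.
\]
For a function $\varphi$ on $\{0,\ldots,n^2\}$ write $\beta_\varphi(F,G)\triangleq\E[\varphi(U)]$. We call $\varphi$ \emph{symmetric} if $\varphi(u)=\varphi(n^2-u)$, in which case $\beta_\varphi(F,G)=\beta_\varphi(G,F)$. When $F=G$, the $N$ arrangements of the two samples are equally likely.

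The \emph{two-sided Wilcoxon test of level $\alpha$} rejects when $\min(U,n^2-U)$ is below a critical value, and randomizes at that value so that the null rejection probability is exactly $\alpha$. Its critical function $\varphi_\alpha$ is symmetric, and we write $\beta_\alpha$ for its power. The test is \emph{unbiased} if
\begin{align}\label{eqn.unbiased}
\beta_\alpha(F,G)\geq\alpha\qquad\text{whenever }F\geq G\text{ or }G\geq F.
\end{align}
These alternatives include all shifts $G=F(\cdot-\Delta)$. Our positive results are proved for the whole class in~(\ref{eqn.unbiased}), and our counterexamples are shifts, so the classification below is the same for either class.

\begin{example}\label{eg.smallest}
Let $n\geq3$. The values $U=0,1,2$ are taken by $1,1,2$ arrangements respectively. The first three levels attainable without randomization are therefore $2/N$, $4/N$ and $8/N$. The test of level $2/N$ rejects only when one sample lies entirely below the other, and this is the test shown to be unbiased in~\cite{SMLM06}.
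\end{example}

Our first result holds at all critical values. It says that a loss of power at one critical value is always paid for by a gain at more extreme ones.

\begin{theorem}\label{thm.convex}
Let $n\geq2$ and let $\varphi$ be symmetric and convex. If $F\geq G_0\geq G_1$, then
\[
\beta_\varphi(F,G_1)\geq\beta_\varphi(F,G_0).
\]
In particular, if $F$ and $G$ are stochastically ordered, then for every integer $0\leq j<n^2/2$,
\begin{align}\label{eqn.average}
\sum_{i=0}^{j}\PP_{F,G}\left(\min(U,n^2-U)\leq i\right)\geq\sum_{i=0}^{j}\PP_{F,F}\left(\min(U,n^2-U)\leq i\right).
\end{align}
\end{theorem}

The case $j=0$ recovers the unbiasedness in Example~\ref{eg.smallest}. The critical function $\varphi_\alpha$ stops being convex once $\alpha$ passes $3/N$, so Theorem~\ref{thm.convex} does not locate the first failure. That requires the finer analysis behind Theorem~\ref{thm.main}.

Section~\ref{sec.main} states Theorem~\ref{thm.main}, Section~\ref{sec.compare} compares it with what was known, and Section~\ref{sec.other} carries it over to other rank procedures. Section~\ref{sec.future} describes what remains open. The two theorems are proved in Appendices~\ref{sec.proofconvex} and~\ref{sec.proofmain}, using three lemmas from Appendix~\ref{sec.aux}.

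Notation: All distribution functions are continuous, inequalities between them are pointwise, and $\bar F=1-F$. We set $k=n-1$ and $J=n^2-1$. The positive and negative parts of a number $v$ are $v_+$ and $v_-$, and $\phi$ is the standard normal density.

\subsection{The exact window of biased levels}\label{sec.main}

Define
\begin{align}\label{eqn.thresholds}
t_{\mathrm{lo}}\triangleq\frac{4(n+1)}{n+2},\qquad t_{\mathrm{hi}}\triangleq\frac{4(n^2+5)}{n^2-n+4}.
\end{align}
For $n\geq3$ we have $2<t_{\mathrm{lo}}<4<t_{\mathrm{hi}}<6$. For $0<\epsilon<1$, let $F_\epsilon$ be the distribution function of the normal scale mixture
\begin{align}\label{eqn.mixture}
(1-\epsilon)\,\mathcal{N}(0,1)+\epsilon\,\mathcal{N}(0,\epsilon^4).
\end{align}

\begin{theorem}\label{thm.main}
Let $n\geq3$ and $0<\alpha\leq8/N$.
\begin{itemize}
\item If $\alpha N\notin(t_{\mathrm{lo}},t_{\mathrm{hi}})$, the two-sided Wilcoxon test of level $\alpha$ is unbiased. If in addition $\alpha N\leq6$, its power is monotone: $\beta_\alpha(F,G_1)\geq\beta_\alpha(F,G_0)$ whenever $F\geq G_0\geq G_1$.
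\item If $\alpha N\in(t_{\mathrm{lo}},t_{\mathrm{hi}})$, the test is biased. More precisely, for every sufficiently small $\epsilon>0$ there is a $\Delta_0>0$ such that
\begin{align}\label{eqn.biased}
\beta_\alpha\big(F_\epsilon,F_\epsilon(\cdot-\Delta)\big)<\alpha\qquad\text{for all }0<|\Delta|<\Delta_0.
\end{align}
\end{itemize}
\end{theorem}

The proof differentiates the power and conditions on one tied pair $X_n=Y_n$. This turns a question about samples of size $n$ into one about samples of size $n-1$ and a marked point. For $\alpha N\leq6$, the reduced problem has a least favorable configuration in which all probabilities are explicit polynomials. The sign of one coefficient of these polynomials decides both parts of the theorem. At $\alpha N=8$ the comparison with this configuration is no longer enough. There we move from $F$ to $G$ along a path that keeps the marked point where the two distribution functions are farthest apart.

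\subsection{Comparison with earlier results}\label{sec.compare}

The closest earlier work is~\cite{SMLM06}, and the existence of a biased test with equal sample sizes is due to that paper. Its positive result covers the levels $\alpha\leq2/N$. Theorem~\ref{thm.main} extends this interval by the factor $2(n+1)/(n+2)$ and shows that it cannot be extended further.

The theorem also shows that the unbiased levels do not form an interval. For every $n\geq3$, the first nonrandomized test is unbiased, the second is biased, and the third is unbiased. Since $4/N\to0$, bias occurs at arbitrarily small levels. It occurs for a density that is symmetric, unimodal, positive and real analytic.

The table gives the window for small samples, rounded where necessary.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $N$ & Levels classified & Biased levels among them\\
\hline\hline
$3$ & $20$ & $\alpha\leq0.4$ & $0.16<\alpha<0.28$\\ \hline
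$4$ & $70$ & $\alpha\leq0.1143$ & $0.0476<\alpha<0.075$\\ \hline
$5$ & $252$ & $\alpha\leq0.0317$ & $0.0136<\alpha<0.0198$\\ \hline
$6$ & $924$ & $\alpha\leq0.00866$ & $0.00379<\alpha<0.00522$\\ \hline
$7$ & $3432$ & $\alpha\leq0.00233$ & $0.00104<\alpha<0.00137$\\ \hline
\end{tabular}
\end{center}

For example, the test of exact level $0.05$ is biased when $n=4$, and so is the test of exact level $0.005$ when $n=6$. The usual nonrandomized tests at nominal level $0.05$ for $n=5$, and at nominal level $0.01$ for $n=6$, have exact level $8/N$ and are unbiased.

\subsection{Other rank tests and confidence intervals}\label{sec.other}

Many rank statistics order the extreme arrangements in the same way as $U$, so the window is not special to Wilcoxon scores.

\begin{corollary}
Let $n\geq3$, let $c_1<\cdots<c_{2n}$ be scores, and let $T$ be the sum of the scores at the ranks of $Y_1,\ldots,Y_n$. Theorem~\ref{thm.main} holds for the equal-tailed test based on $T$ at all levels $\alpha\leq4/N$. If $c_{n+2}-c_n=c_{n+1}-c_{n-1}$, as for the normal scores and van der Waerden tests, it holds at all levels $\alpha\leq8/N$.
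\end{corollary}

\begin{proof}
Replacing an adjacent pair $YX$ in the pooled order by $XY$ lowers $U$ by one and strictly raises $T$. Hence $T$ is largest at $U=0$ and second largest at $U=1$. Also, every arrangement with $U\geq3$ has a smaller $T$ than some arrangement with $U=2$. The two arrangements with $U=2$ fall short of the maximum by $c_{n+2}-c_n$ and $c_{n+1}-c_{n-1}$. Exchanging the samples gives the same description of the other tail. So in the stated ranges the test coincides with the Wilcoxon test.
\end{proof}

\begin{corollary}
Let $n\geq3$ and let $D_{(1)}\leq\cdots\leq D_{(n^2)}$ be the ordered differences $Y_j-X_i$. In the shift model generated by $F_\epsilon$, with $\epsilon$ sufficiently small, the confidence interval $[D_{(2)},D_{(n^2-1)}]$ covers every false shift close enough to the true one with higher probability than it covers the true shift.
\end{corollary}

\begin{proof}
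Up to a null event, the interval misses $\Delta$ exactly when the test of level $4/N$ rejects for the samples $(X_i)$ and $(Y_j-\Delta)$. Now apply~(\ref{eqn.biased}).
\end{proof}

\section{Future directions}\label{sec.future}

Theorem~\ref{thm.main} falls short of a classification of all levels. Its range shrinks exponentially with $n$, and at a fixed level with large $n$ we have proved only the summed statement~(\ref{eqn.average}). We expect the window found here to be exceptional.

\begin{conjecture}
For all sufficiently large $n$, the two-sided Wilcoxon test of level $\alpha\leq1/2$ is biased only if $\alpha N\in(t_{\mathrm{lo}},t_{\mathrm{hi}})$.
\end{conjecture}

The obstacle is that Lemma~\ref{lem.derivative} expresses the derivative of the power through point probabilities, while the coupling in Lemma~\ref{lem.coupling} controls tail probabilities. Appendix~\ref{sec.third} closes this gap for the third attainable level by a direct computation, which we have not been able to extend to general critical values.

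It would also be useful to know how large the bias inside the window can be. Our counterexample is local and does not identify the alternative of least power.

\begin{thebibliography}{SMLM06}

\bibitem[Amr95]{Amr95}
P.~Amrhein. An example of a two-sided Wilcoxon signed rank test which is not unbiased. \emph{Annals of the Institute of Statistical Mathematics}, 47:167--170, 1995.

\bibitem[JK12]{JK12}
J.~Jure\v{c}kov\'a and J.~Kalina. Nonparametric multivariate rank tests and their unbiasedness. \emph{Bernoulli}, 18:229--251, 2012.

\bibitem[Leh51]{Leh51}
E.~L. Lehmann. Consistency and unbiasedness of certain nonparametric tests. \emph{Annals of Mathematical Statistics}, 22:165--179, 1951.

\bibitem[Leh59]{Leh59}
E.~L. Lehmann. \emph{Testing Statistical Hypotheses}. Wiley, New York, 1959.

\bibitem[MW47]{MW47}
H.~B. Mann and D.~R. Whitney. On a test of whether one of two random variables is stochastically larger than the other. \emph{Annals of Mathematical Statistics}, 18:50--60, 1947.

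\bibitem[Rus81]{Rus81}
L.~Russo. On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56:229--237, 1981.

\bibitem[SMLM06]{SMLM06}
N.~Sugiura, H.~Murakami, S.~K. Lee, and Y.~Maeda. Biased and unbiased two-sided Wilcoxon tests for equal sample sizes. \emph{Annals of the Institute of Statistical Mathematics}, 58:93--100, 2006.

\bibitem[Sug65]{Sug65}
N.~Sugiura. An example of the two-sided Wilcoxon test which is not unbiased. \emph{Annals of the Institute of Statistical Mathematics}, 17:261--263, 1965.

\bibitem[Wil45]{Wil45}
F.~Wilcoxon. Individual comparisons by ranking methods. \emph{Biometrics Bulletin}, 1:80--83, 1945.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm.convex}}\label{sec.proofconvex}

\subsection{Reducing samples of size $n$ to samples of size $n-1$}\label{sec.reduce}

The notation of this subsection is used in all three appendices. Given $\varphi$, put
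\[
\psi(v)\triangleq\varphi(v)-\varphi(v+1),\qquad 0\leq v\leq J.
\]
If $\varphi$ is symmetric, then $\psi(J-v)=-\psi(v)$. With indices $i,j$ running over $\{1,\ldots,k\}$, define
\begin{align}\label{eqn.V}
V(z)\triangleq\#\{i:X_i>z\}+\#\{j:Y_j<z\}+\#\{(i,j):Y_j<X_i\}.
\end{align}
This is the value of $U$ when $X_n=Y_n=z$, and it lies in $\{0,\ldots,J\}$. Let
\[
m_{F,G}(z)\triangleq\E[\psi(V(z))].
\]
Lemma~\ref{lem.derivative} states that, with $G_s=(1-s)G_0+sG_1$,
\begin{align}\label{eqn.derivative}
\beta_\varphi(F,G_1)-\beta_\varphi(F,G_0)=n^2\int_0^1\!\!\int m_{F,G_s}(z)\,\big(G_0(z)-G_1(z)\big)\,dF(z)\,ds.
\end{align}
So monotonicity of $\beta_\varphi$ follows once we know that $m_{F,G}\geq0$ whenever $F\geq G$.

Fix $F\geq G$ and a point $z$, and write $V=V(z)$, $x=F(z)$ and $y=G(z)\leq x$. The variables $\xi_i=F(X_i)$ and $\eta_j=G(Y_j)$ are independent and uniform on $(0,1)$. Put
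\[
A\triangleq\#\{i:\xi_i>x\},\qquad B\triangleq\#\{j:\eta_j<y\},
\]
and
\begin{align}\label{eqn.W}
W\triangleq A+B+\#\{(i,j):\eta_j<\xi_i,\text{ and }\xi_i,\eta_j\text{ are not both in }(y,x)\}.
\end{align}
The law of $W$ depends only on $x$ and $y$. By Lemma~\ref{lem.coupling}, $V\leq W$ almost surely.

\subsection{Convex functions}

Let $\varphi$ be symmetric and convex, so that $\psi$ is nonincreasing. Since $y\leq x$,
\[
V\leq W\leq W_0\triangleq\#\{i:\xi_i>x\}+\#\{j:\eta_j<x\}+\#\{(i,j):\eta_j<\xi_i\}.
\]
Exchanging the vectors $\xi$ and $\eta$ preserves their joint law and turns $W_0$ into $J-W_0$. Hence $\E[\psi(W_0)]=0$, and
\[
m_{F,G}(z)=\E[\psi(V)]\geq\E[\psi(W_0)]=0.
\]
By~(\ref{eqn.derivative}), this proves the first assertion of Theorem~\ref{thm.convex}.

For~(\ref{eqn.average}) we may assume $F\geq G$, by symmetry. Take $G_0=F$, $G_1=G$ and
\[
\varphi(u)=(j+1-u)_++\big(j+1-(n^2-u)\big)_+.
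\]
This function is symmetric and convex, and it equals $\sum_{i=0}^j\1\{\min(u,n^2-u)\leq i\}$ because $j<n^2/2$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proofmain}

Throughout this appendix $n\geq3$, so that $k\geq2$ and $J\geq8$. Let $\varphi=\varphi_\alpha$ and $t=\alpha N\in(0,8]$. By Example~\ref{eg.smallest}, $\psi$ vanishes on $\{3,\ldots,J-3\}$, and
\begin{align}\label{eqn.psi}
\big(\psi(0),\psi(1),\psi(2)\big)=
\begin{cases}
(t/2,\ 0,\ 0) & 0<t\leq2,\\
(2-t/2,\ t/2-1,\ 0) & 2\leq t\leq4,\\
(0,\ 2-t/4,\ t/4-1) & 4\leq t\leq8.
\end{cases}
\end{align}
The coefficient that decides the theorem is
\[
\kappa\triangleq\psi(0)-\frac2n\,\psi(1)+\left(1+\frac{(n-2)(n-3)}{n(n+1)}\right)\psi(2).
\]
Substituting~(\ref{eqn.psi}) gives
\begin{align}\label{eqn.kappa}
\kappa=
\begin{cases}
t/2 & 0<t\leq2,\\[2pt]
\dfrac{n+2}{2n}\,(t_{\mathrm{lo}}-t) & 2\leq t\leq4,\\[8pt]
\dfrac{n^2-n+4}{2n(n+1)}\,(t-t_{\mathrm{hi}}) & 4\leq t\leq8.
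\end{cases}
\end{align}
Thus $\kappa<0$ exactly when $t\in(t_{\mathrm{lo}},t_{\mathrm{hi}})$.

\subsection{Computing the extreme probabilities of $W$}\label{sec.W}

Put $a=y$, $h=x-y$ and $b=1-x$, and let
\[
d_r\triangleq\PP(W=r)-\PP(W=J-r),\qquad r=0,1,2.
\]
Then $\E[\psi(W)]=\sum_{r=0}^2\psi(r)d_r$.

Let $A'=k-A$ and $B'=k-B$. A pair with $\xi_i>x$ and $\eta_j<y$ is always counted in~(\ref{eqn.W}), and a pair with $\xi_i<x$ and $\eta_j>y$ is never counted. Therefore
\begin{align}\label{eqn.AB}
W\geq A+B+AB,\qquad J-W\geq A'+B'+A'B'.
\end{align}
For the same reason, $W=0$ if and only if $A=B=0$, and $W=J$ if and only if $A'=B'=0$. This gives
\[
d_0=(a+h)^k(b+h)^k-a^kb^k.
\]

If $W\in\{1,2\}$, exactly one of $A,B$ vanishes. If $J-W\in\{1,2\}$, exactly one of $A',B'$ vanishes. The map $(\xi,\eta)\mapsto(1-\eta,1-\xi)$ exchanges $A$ with $B$ and $a$ with $b$. So it is enough to list the cases with $B=0$ and those with $A'=0$:
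\begin{align}
\PP(W=1,\ A=1)&=k(a+h)^{k-1}\frac{b^{k+1}}{n},\label{eqn.c1}\\
\PP(W=2,\ A=1)&=k(a+h)^{k-1}\left(\frac{b^{k+1}}{n}+hb^k\right),\label{eqn.c2}\\
\PP(W=2,\ A=2)&=k(k-1)(a+h)^{k-2}\frac{b^{k+2}}{n(n+1)},\label{eqn.c3}\\
\PP(W=J-1,\ B'=1)&=ka^{k-1}\left(\frac{b^{k+1}}{n}+hb^k\right),\label{eqn.c4}\\
\PP(W=J-2,\ B'=1)&=ka^{k-1}\frac{b^{k+1}}{n},\label{eqn.c5}\\
\PP(W=J-2,\ B'=2)&=k(k-1)a^{k-2}\left(\frac{b^{k+2}}{n(n+1)}+\frac{hb^{k+1}}{n}+\frac{h^2b^k}{2}\right).\label{eqn.c6}
\end{align}

In~(\ref{eqn.c1}) and~(\ref{eqn.c3}), the one or two $\xi$'s above $x$ precede all the $\eta$'s. In~(\ref{eqn.c2}), the single $\xi$ above $x$ is preceded by exactly one $\eta$, which lies in $(x,1)$ or in $(y,x)$.

In the last three events all the $\xi$'s exceed $x$. In~(\ref{eqn.c4}) and~(\ref{eqn.c6}), the one or two $\eta$'s above $y$ precede all the $\xi$'s, and the power of $h$ counts how many of them lie in $(y,x)$. In~(\ref{eqn.c5}), the single $\eta$ above $y$ is preceded by exactly one $\xi$. In each case we used that the variables falling in $(x,1)$ are in uniformly random order.

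It follows that $d_r=e_r(a,b)+e_r(b,a)$ for $r=1,2$, where
\begin{align*}
\frac{e_1(a,b)}{k}&=\frac{b^{k+1}}{n}\Big((a+h)^{k-1}-a^{k-1}\Big)-ha^{k-1}b^k,\\
\frac{e_2(a,b)}{k}&=\frac{b^{k+1}}{n}\Big((a+h)^{k-1}-a^{k-1}-(k-1)ha^{k-2}\Big)
+hb^k\Big((a+h)^{k-1}-\frac{k-1}{2}ha^{k-2}\Big)\\
&\qquad+\frac{k-1}{n(n+1)}\,b^{k+2}\Big((a+h)^{k-2}-a^{k-2}\Big).
\end{align*}
Regard $d_0,d_1,d_2$ as polynomials in three variables $a,b,h$. Each is divisible by $h$. By the binomial theorem, every monomial of degree at least two in $h$ has a nonnegative coefficient. With
\[
S_r\triangleq a^{k-1-r}b^{k+r}+a^{k+r}b^{k-1-r},\qquad 0\leq r\leq k-1,
\]
the terms of degree one in $h$ are, respectively,
\[
khS_0,\qquad kh\left(\frac{n-2}{n}S_1-S_0\right),\qquad kh\left(S_0+\frac{(n-2)(n-3)}{n(n+1)}S_2\right).
\]
The term with $S_2$ is absent when $n=3$. Now
\[
S_r-S_0=(ab)^{k-1-r}(a^r-b^r)(a^{r+1}-b^{r+1})\geq0,
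\]
with equality when $a=b$. Since $\psi(0),\psi(1),\psi(2)\geq0$, we conclude that $\E[\psi(W)]=hL(a,b,h)$ for a polynomial $L$ with
\begin{align}\label{eqn.L}
\boxed{L(a,b,h)\geq k\kappa S_0\quad\text{for }a,b,h\geq0,\qquad L\left(\tfrac12,\tfrac12,0\right)=4^{1-k}k\kappa.}
\end{align}

\subsection{Showing unbiasedness outside the window for $\alpha\leq6/N$}\label{sec.positive}

Suppose $t\leq6$ and $t\notin(t_{\mathrm{lo}},t_{\mathrm{hi}})$. By~(\ref{eqn.psi}), $\psi(1)\geq\psi(2)\geq0$, so $\psi$ is nonincreasing on $\{1,\ldots,J-1\}$. By Lemma~\ref{lem.coupling}, $V\leq W$, and $V=W$ whenever either of them lies in $\{0,J\}$. Hence $\psi(V)\geq\psi(W)$ almost surely. Equations~(\ref{eqn.kappa}) and~(\ref{eqn.L}) now give
\[
m_{F,G}(z)\geq\E[\psi(W)]\geq hk\kappa S_0\geq0\qquad\text{whenever }F\geq G.
\]
By~(\ref{eqn.derivative}), the power is monotone. Taking $G_0=F$ and using $\beta_\alpha(F,G)=\beta_\alpha(G,F)$ gives unbiasedness.

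\subsection{Showing unbiasedness for $6/N\leq\alpha\leq8/N$}\label{sec.third}

In this range $\varphi_\alpha$ is a convex combination of $\varphi_{6/N}$ and $\varphi_{8/N}$. The first is unbiased by Appendix~\ref{sec.positive}, so we may take $t=8$. By Lemma~\ref{lem.clip}, it suffices to prove that
\begin{align}\label{eqn.goal}
\PP(V=2)\geq\PP(V=J-2)
\end{align}
under the assumption that $0\leq F-G\leq h=F(z)-G(z)$ everywhere.

The inequalities~(\ref{eqn.AB}) also hold for $V$, since $A$ and $B$ are the first two counts in~(\ref{eqn.V}). So the two events in~(\ref{eqn.goal}) split into cases as they did for $W$. The reflection $(X,Y,z)\mapsto(-Y,-X,-z)$ preserves $V$ and our assumption, and it exchanges $A$ with $B$. It is therefore enough to show $T_1+T_2\geq0$, where
\[
T_r\triangleq\PP(V=2,\ A=r)-\PP(V=J-2,\ B'=r),\qquad r=1,2.
\]
Put $K\triangleq b^{k+1}/n+hb^k/2$.

\vspace{0.2cm}
\textbf{Bounding $T_2$:} Since $A\leq V\leq W$, the event $\{V=2,A=2\}$ contains $\{W=2,A=2\}$. Since $B'\leq J-W\leq J-V$, the event $\{V=J-2,B'=2\}$ is contained in $\{W=J-2,B'=2\}$. Subtracting~(\ref{eqn.c6}) from~(\ref{eqn.c3}), we get
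\begin{align}\label{eqn.T2}
T_2\geq-k(k-1)ha^{k-2}K.
\end{align}

\vspace{0.2cm}
\textbf{Bounding $T_1$:} On $\{V=2,A=1\}$, all the $Y$'s and exactly one $X$ exceed $z$, and exactly one $Y$ precedes that $X$. The event $\{V=J-2,B'=1\}$ has the same description with the samples exchanged. Hence $T_1=k(a+h)^{k-1}I-ka^{k-1}I'$, where
\[
I=\int_{(z,\infty)}k\,(G-y)\,\bar G^{\,k-1}\,dF,\qquad I'=\int_{(z,\infty)}k\,(F-x)\,\bar F^{\,k-1}\,dG.
\]
Let $g(s)=k(b-s)s^{k-1}$ on $[0,b]$. This function is unimodal, vanishes at both endpoints, and has integral $b^{k+1}/n$. Since $k\geq2$,
\begin{align}\label{eqn.gmax}
\int_0^b(g')_-\,ds=\max g=b^k\left(1-\frac1k\right)^{k-1}\leq\frac{b^k}{2}.
\end{align}

At a point to the right of $z$, write $s=\bar F\in[0,b]$ and $\delta=F-G\in[0,h]$. The integrand of $I$ is
\begin{align*}
k\big((b-s)+(h-\delta)\big)(s+\delta)^{k-1}
&\geq k(b-s)\big(s^{k-1}+(k-1)\delta s^{k-2}\big)+k(h-\delta)s^{k-1}\\
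&=g(s)+khs^{k-1}+\delta g'(s)\\
&\geq g(s)+khs^{k-1}-h\,(g'(s))_-.
\end{align*}
The image of $dF$ on $(z,\infty)$ under $\bar F$ is Lebesgue measure on $(0,b)$. Integrating and using~(\ref{eqn.gmax}) gives $I\geq K$.

For $I'=\int_{(z,\infty)}g(\bar F)\,dG$, write $dG=dF-d(F-G)$ and integrate by parts. The boundary terms vanish because $g(0)=g(b)=0$, and so
\[
I'=\frac{b^{k+1}}{n}-\int_{(z,\infty)}(F-G)\,g'(\bar F)\,dF\leq\frac{b^{k+1}}{n}+h\int_0^b(g')_-\,ds\leq K.
\]
Consequently
\begin{align}\label{eqn.T1}
T_1\geq k\Big((a+h)^{k-1}-a^{k-1}\Big)K\geq k(k-1)ha^{k-2}K.
\end{align}

Adding~(\ref{eqn.T2}) and~(\ref{eqn.T1}) proves~(\ref{eqn.goal}). Together with Appendix~\ref{sec.positive}, this establishes the first part of Theorem~\ref{thm.main}.

\subsection{Showing bias inside the window}\label{sec.negative}

Suppose $t\in(t_{\mathrm{lo}},t_{\mathrm{hi}})$ and put $\ell(u)\triangleq L(u,1-u,0)$. By~(\ref{eqn.kappa}) and~(\ref{eqn.L}), $\ell(1/2)<0$.

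Let $F$ have a bounded continuous density $f$, and let $G=F(\cdot-\Delta)$ with $\Delta>0$. Put $G_s=F-s(F-G)$ and $\omega=\int(F-G)\,dF$. Since $|\psi|\leq1$, the last statement of Lemma~\ref{lem.coupling}, applied to the pair $(F,G_s)$, gives
\[
m_{F,G_s}\leq s(F-G)\,L(G_s,\,1-F,\,F-G_s)+2k^2s\omega.
\]
Substituting into~(\ref{eqn.derivative}),
\[
\frac{\beta_\alpha(F,G)-\alpha}{n^2}\leq\int_0^1\!\!\int s(F-G)^2L(G_s,\,1-F,\,F-G_s)\,dF\,ds+k^2\omega^2.
\]
As $\Delta\downarrow0$, the ratio $(F-G)/\Delta$ converges boundedly to $f$. By dominated convergence,
\begin{align}\label{eqn.local}
\limsup_{\Delta\downarrow0}\frac{\beta_\alpha(F,F(\cdot-\Delta))-\alpha}{n^2\Delta^2}\leq\frac12\int f(z)^3\,\ell(F(z))\,dz+k^2\left(\int f(z)^2\,dz\right)^2.
\end{align}

Now take $F=F_\epsilon$. Its density is $f_\epsilon(z)=(1-\epsilon)\phi(z)+\epsilon^{-1}\phi(z/\epsilon^2)$. We have $\int f_\epsilon^2\leq4\int\phi^2$, so the last term of~(\ref{eqn.local}) is bounded uniformly in $\epsilon$. In the other term, the substitution $z=\epsilon^2v$ gives
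\[
\epsilon\int f_\epsilon(z)^3\,\ell(F_\epsilon(z))\,dz=\int\Big(\phi(v)+\epsilon(1-\epsilon)\phi(\epsilon^2v)\Big)^3\,\ell\big(F_\epsilon(\epsilon^2v)\big)\,dv.
\]
The second summand in the parentheses tends to zero in $L^3(dv)$, because its cube has integral at most $\epsilon\int\phi^3$. Also $\ell$ is bounded on $[0,1]$, and $F_\epsilon(\epsilon^2v)\to1/2$ for every $v$. So the right side converges to $\ell(1/2)\int\phi^3<0$ as $\epsilon\downarrow0$.

Hence the right side of~(\ref{eqn.local}) is negative for every sufficiently small $\epsilon$, which proves~(\ref{eqn.biased}) for small $\Delta>0$. The power is even in $\Delta$, by translation invariance and the symmetry of $\beta_\alpha$. This establishes the second part of Theorem~\ref{thm.main}. \qed

\section{Auxiliary lemmas}\label{sec.aux}

We keep the notation of Appendix~\ref{sec.reduce}. The first lemma differentiates a product measure one coordinate at a time, as in Russo's formula~\cite{Rus81}. The second refines the standard coupling by uniform variables that is used for one-sided tests~\cite{Leh51}.

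\begin{lemma}\label{lem.derivative}
Equation~(\ref{eqn.derivative}) holds for every function $\varphi$ and all continuous distribution functions $F,G_0,G_1$.
\end{lemma}

\begin{proof}
The function $s\mapsto\beta_\varphi(F,G_s)$ is a polynomial. By the product rule and the exchangeability of the $Y$'s, its derivative is
\[
n\,\E\left[\int\varphi(U)\big|_{Y_n=w}\,d(G_1-G_0)(w)\right],
\]
where $X_1,\ldots,X_n$ have law $F$ and $Y_1,\ldots,Y_k$ have law $G_s$.

Fix these variables, which almost surely have no ties. Let $v_i$ be the value of $U$ when $Y_n=X_i$. As $w$ increases past $X_i$, the statistic $U$ drops from $v_i+1$ to $v_i$, and it changes nowhere else. Therefore
\[
\varphi(U)\big|_{Y_n=w}=\text{constant}+\sum_{i=1}^n\psi(v_i)\,\1\{w\geq X_i\}.
\]
The integral of this function against $d(G_1-G_0)$ is $\sum_i\psi(v_i)\big(G_0(X_i)-G_1(X_i)\big)$. The $n$ summands have the same expectation, and $v_n=V(X_n)$. Conditioning on $X_n$ gives
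\[
\frac{d}{ds}\beta_\varphi(F,G_s)=n^2\int m_{F,G_s}(z)\big(G_0(z)-G_1(z)\big)\,dF(z),
\]
and integrating over $s$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem.coupling}
Let $F\geq G$. Almost surely, $A$ and $B$ equal the first two counts in~(\ref{eqn.V}), and $V\leq W$. Up to null events, $\{V=0\}=\{W=0\}$ and $\{V=J\}=\{W=J\}$. Moreover,
\[
\PP(V\neq W)\leq k^2\int(F-G)\,dF.
\]
\end{lemma}

\begin{proof}
Discard the null event on which two of the uniform variables coincide, or one of them equals $x$ or $y$. Then $X_i>z$ if and only if $\xi_i>x$, and $Y_j<z$ if and only if $\eta_j<y$. This identifies the first two counts.

Suppose $Y_j<X_i$. Then $\eta_j=G(Y_j)\leq G(X_i)\leq F(X_i)=\xi_i$. The two values cannot both lie in $(y,x)$, since that would give $X_i<z<Y_j$. So every pair counted in $V$ is counted in $W$, and $V\leq W$.

Each of $V$ and $W$ equals $0$ exactly when $A=B=0$, and equals $J$ exactly when $A=B=k$. Finally, $W-V$ is a nonnegative integer, so
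\[
\PP(V\neq W)\leq\E[W-V]\leq k^2\big(\PP(\eta_1<\xi_1)-\PP(Y_1<X_1)\big)=k^2\int(F-G)\,dF.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.clip}
Let $0\leq\varphi\leq1$. Suppose that $m_{F,G}(z)\geq0$ whenever $F\geq G$ and $z$ maximizes $F-G$. Then $\beta_\varphi(F,G)\geq\beta_\varphi(F,F)$ whenever $F\geq G$.
\end{lemma}

\begin{proof}
Fix a positive integer $M$, and put $H_l=\max(G,\,F-l/M)$ for $l=0,\ldots,M$. These are continuous distribution functions with $H_0=F$, $H_M=G$ and $0\leq H_l-H_{l+1}\leq1/M$. If $H_l(z)>H_{l+1}(z)$, then $F(z)-H_l(z)=l/M$, which is the maximum of $F-H_l$. So $m_{F,H_l}(z)\geq0$ at every such point.

As a function of a single $Y_j$, the quantity $\psi(V(z))$ is a step function with at most $n$ jumps, each of size at most $2$. Changing the distribution function of $Y_j$ by at most $1/M$ in the supremum norm therefore changes its expectation by at most $2n/M$. Doing this for each of the $k$ variables gives $|m_{F,H}-m_{F,H_l}|\leq2n^2/M$ for every convex combination $H$ of $H_l$ and $H_{l+1}$. By~(\ref{eqn.derivative}),
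\[
\beta_\varphi(F,H_{l+1})-\beta_\varphi(F,H_l)\geq-\frac{2n^4}{M^2}.
\]
Sum over $l=0,\ldots,M-1$ and let $M\to\infty$.
\end{proof}

\end{document}
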